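\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\FSR}{\mathrm{FSR}}
\newcommand{\FSP}{\mathrm{FSP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title{An Equal Share of the Burden:\\ Exact Parity of False Selection Rates in Finite Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal methods can bound the false selection rate (FSR) of a black-box classifier in each protected group. Rava, Sun, James and Tong asked whether these rates can be equalized in finite samples while the overall FSR is also controlled. We show that they can. Under exchangeability alone, our algorithm gives all groups exactly the same FSR at every sample size, and keeps this rate and the overall FSR at or below the nominal level. In regular models it loses only $O(N^{-1}\log N)$ in power relative to the oracle thresholds, where $N$ is the smallest sample size. This rate is optimal up to the logarithm, even among procedures that ignore fairness. We then determine which families of overlapping groups admit exact parity. If no group contains another, a nearly fair classifier can be made exactly fair by overriding it with vanishing probability. If one group contains another, exact parity forbids every selection from their difference.
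\end{abstract}

\section{Introduction}

Automated classifiers now screen loan applicants, patients and defendants. When mistakes are costly, it is sensible to let the classifier decide only the clear cases and refer the others to a person. The false selection rate (FSR) is the expected fraction of mistakes among the decided cases. Rava et al.\ (2021) proposed that this burden be the same in every protected group. Their FASI algorithm calibrates a black-box score separately within each group for that purpose.

The finite-sample guarantees of FASI and its successors are upper bounds, and upper bounds do not imply parity. Suppose that every proposed label is wrong and that group $a$ has $n_a$ calibration points and one test point. FASI at level $\alpha$ then has FSR $\lfloor\alpha(n_a+1)\rfloor/(n_a+1)$ in that group. For $\alpha=0.1$, $n_1=8$ and $n_2=9$, the two rates are $0$ and $0.1$. With $K$ independent groups and all $n_a=9$, the rates agree, but the overall FSR is $1-0.9^K$. Rava et al.\ (2021, Section 2.3) leave open the problem of achieving both equalization and overall control in finite samples.

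An inequality can be secured by a safety margin, whereas an equality must hold as an identity in the unknown distribution. Selecting nobody gives such an identity. The question is whether it can be reconciled with the power of an oracle.

This article makes three contributions. First, we give an explicit algorithm that solves the open problem under exchangeability (Theorem \ref{thm:main}). It rests on a randomized Benjamini--Hochberg (BH) rule whose FSR can be computed exactly. Second, we show that the algorithm approaches the oracle thresholds, at a nearly optimal rate in regular models (Theorem \ref{thm:power}). Third, we characterize the families of overlapping groups for which exact parity has no asymptotic cost: they are those in which no group contains another (Theorem \ref{thm:overlap}).

Section \ref{sec:form} formulates the problem. Section \ref{sec:method} presents the algorithm, its theory and its relation to earlier work. Section \ref{sec:overlap} treats overlapping groups, and Section \ref{sec:disc} discusses limitations. The proofs are in the appendices.

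\section{Problem Formulation}\label{sec:form}

\subsection{The selective inference framework}

A classifier, trained on separate data and regarded as fixed, gives each individual a proposed label and a confidence score $S$. Let $L=1$ if the proposed label is wrong and $L=0$ otherwise. To \emph{select} an individual is to issue the proposed label. Everyone else receives an indecision. To study the FSR of one class, we keep only the individuals for whom that class is proposed. To study the FSR combined over classes, we keep everyone. Any number of classes is allowed.

There are $K$ disjoint protected groups. The labeled data of group $a$ are split into a \emph{pilot set} of size $n_a^0$ and a \emph{calibration set} of size $n_a$. The group also has $m_a$ test individuals, for whom $L$ is unobserved. We condition on these sizes and write
\[
m=\sum_a m_a,\qquad N=\min_a\min\{n_a^0,\ n_a-1,\ m_a\}.
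\]
If $N<1$ we select nobody, so assume $N\ge1$. Ties among scores are broken by independent uniform variables.

\begin{assumption}\label{as:ex}
The joint law of all pairs $(S_i,L_i)$, labeled and test, is invariant under permutations of the individuals within each group.
\end{assumption}

This holds in the \emph{product model}, where observations are independent and have an arbitrary law $P_a$ in group $a$.

\subsection{False selection rates and exact parity}

Let $R_a$ and $V_a$ be the numbers of selections and false selections in group $a$, and let $R=\sum_aR_a$. Define
\[
\FSP_a=\frac{V_a}{R_a\vee1},\qquad \FSP=\frac{\sum_aV_a}{R\vee1},\qquad
\FSR_a=\EE(\FSP_a),\qquad \FSR=\EE(\FSP).
\]
Expectations cover the labeled data, the test data and any randomization. Given $\alpha\in(0,1)$, we require
\begin{equation}\label{eq:goal}
\FSR_1=\dots=\FSR_K\le\alpha\quad\text{and}\quad\FSR\le\alpha
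\qquad\text{for every distribution.}
\end{equation}
Subject to \eqref{eq:goal}, the expected proportion of indecisions $\mathrm{EPI}=1-\EE(R)/m$ should be small.

\subsection{Predictive parity cannot be made exact}

Classical predictive parity (Chouldechova, 2017) equates the probabilities of error given selection. These are the ratios $\EE(V_a)/\EE(R_a)$. Although they are close to $\FSR_a$ when selections are plentiful, they cannot be equalized exactly.

\begin{proposition}\label{prop:pp}
Suppose that, under every product model, $\EE(V_a)/\EE(R_a)$ is the same for all groups with $\EE(R_a)>0$. Then, under every product model, at most one group has $\EE(R_a)>0$.
\end{proposition}

The choice of the FSR as the criterion is therefore essential in what follows.

\section{Methodology}\label{sec:method}

\subsection{The equalized selective inference algorithm}

The equalized selective inference (ESI) algorithm takes a \emph{cap} $\gamma\in[0,1]$, which may depend on the pilot data. Let $\hat\pi_b$ be the mean of $L$ in the calibration set of group $b$. Three steps are carried out for each group $a$.

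\begin{enumerate}
\item \emph{Level.} Set aside one calibration point, chosen in advance, and let $\mathcal D_a$ contain the other $n_a-1$. Put
\begin{equation}\label{eq:level}
\hat\pi_a^+=\frac{1+\sum_{i\in\mathcal D_a}L_i}{n_a},\qquad
\beta_a=\min\Big\{\gamma,\ \hat\pi_a^+,\ \min_{b\ne a}\hat\pi_b\Big\}.
\end{equation}
\item \emph{Boundary.} Draw independent uniform variables $\xi_a,U_{a1},\dots,U_{an_a}$ on $(0,1)$. Put
\begin{equation}\label{eq:boundary}
B_a=\lfloor n_a\beta_a+\xi_a\rfloor,\qquad b_a(k)=\#\{l\le B_a:U_{al}\le k/m_a\}.
\end{equation}
\item \emph{Selection.} Let $v_a(s)=1+\sum_{i\in\mathcal D_a}L_i\II(S_i\ge s)$, and let $S_{a,(k)}$ be the $k$th largest test score. Select the $R_a$ highest-scoring test individuals, where
\begin{equation}\label{eq:R}
R_a=\max\{k:v_a(S_{a,(k)})\le b_a(k)\}.
\end{equation}
\end{enumerate}
Here and below, $\max\emptyset=0$.

If only the group-wise rates matter, take $\gamma=\alpha$; no pilot set is then needed. For overall control we choose the cap as follows. Put
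\[
\delta=\frac{\alpha}{2N},\qquad \varepsilon=7\sqrt{\frac{\log(18K/\delta)}{N}}.
\]
Let $\hat F_a(s)$ and $\hat H_a(s)$ be the pilot means of $\II(S\ge s)$ and $L\,\II(S\ge s)$ in group $a$. For a candidate $\gamma$, let $\gamma_-=\min\{\gamma,\ \min_b\hat H_b(-\infty)-\varepsilon\}$ and
\begin{align*}
l_a&=\big[\max\{\hat F_a(s):\hat H_a(s)-\gamma_-\hat F_a(s)\le-\varepsilon\}-\varepsilon\big]_+,\\
u_a&=\max\{\hat F_a(s):\hat H_a(s)-\gamma\hat F_a(s)\le\varepsilon\}+\varepsilon .
\end{align*}
The interval $[l_a,u_a]$ is a prediction interval for $R_a/m_a$. With $\bar l=\sum_am_al_a/m$ and $\bar u=\sum_am_au_a/m$, define
\begin{equation}\label{eq:Delta}
\Delta(\gamma)=\varepsilon\sum_a\frac{m_a}{m}\Big(\frac1{\bar l}-\frac{l_a}{\bar u\,u_a}\Big),
\end{equation}
and set $\Delta(\gamma)=\infty$ if $\bar l=0$. The cap is
\begin{equation}\label{eq:cap}
\hat\gamma=\frac{\alpha-\delta}{K}\ \vee\ \max\big\{\gamma\in\{0,\delta,2\delta,\dots,\alpha\}:\gamma+\Delta(\gamma)+\delta\le\alpha\big\}.
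\end{equation}

\subsection{Why ESI works}

Conformal BH is the rule \eqref{eq:R} with the linear boundary $\alpha n_ak/m_a$. Since $v_a$ is an integer, that boundary is in effect rounded down, and the resulting loss depends on the distribution. The boundary \eqref{eq:boundary} is integer-valued, and $b_a(k)/k$ is a reverse martingale. This makes the usual inequality for BH an equality, provided that the boundary never exceeds the number of available errors.

The term $\hat\pi_a^+$ in \eqref{eq:level} enforces this proviso. It counts the test individual as an error, which is correct whenever that individual contributes to $V_a$. The individual thus takes the place of the point set aside. By exchangeability, the calculation gives the same answer in every group, even though the levels $\beta_a$ may differ.

Finally, the overall FSP is an average of the $\FSP_a$ with random weights $R_a/R$. Its mean can exceed the common FSR only through the covariance between the weights and the proportions. The correction $\Delta$ bounds this effect by a product of two small quantities, so it is typically of order $\varepsilon^2$.

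\subsection{Theory on parity and FSR control}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:ex} holds.
\begin{description}
\item[(a)] For any cap $\gamma$ computed from the pilot data, ESI satisfies
\begin{equation}\label{eq:identity}
\FSR_a=\EE\min\{\gamma,\hat\pi_1,\dots,\hat\pi_K\}\qquad\text{for every }a.
\end{equation}
\item[(b)] With the cap $\hat\gamma$, ESI satisfies \eqref{eq:goal}.
\end{description}
\end{theorem}

The groups may differ arbitrarily in size, base rate and score quality.

\begin{remark}
In the product model, suppose that $\pi_b=P_b(L=1)>\alpha$ for all $b$, and take $\gamma=\alpha$. By \eqref{eq:identity} and Hoeffding's inequality, the common FSR lies between $\alpha\{1-\sum_be^{-2n_b(\pi_b-\alpha)^2}\}$ and $\alpha$.
\end{remark}

\subsection{Connections to existing work}

Conformal bounds on false discovery and false selection rates are given by Bates et al.\ (2023), Jin and Cand\`es (2023), Sun and Xia (2025) and Li et al.\ (2026), among others. The closest antecedent of \eqref{eq:identity} is due to Mary and Roquain (2022). They show that, with $n$ null calibration points and $m$ tests, the BH bound is attained when $\alpha(n+1)/m$ is an integer. Our proof combines their leave-one-out argument (see also Marandon et al., 2024) with the reverse martingale of Storey et al.\ (2004). The boundary \eqref{eq:boundary} amounts to replacing ranks by simulated order statistics, a device of Bell and Doksum (1965). The form of randomization matters. Deng and Fu (2026) show that the usual smoothing of conformal p-values preserves the upper bound, but that assigning the smoothing variables in score order can destroy it. ESI respects the score order and is exact.

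Simultaneous upper bounds at several resolutions are obtained by Barber and Ramdas (2017) and Katsevich and Sabatti (2019). Li and Zhang (2023) control group-wise and overall rates together by means of e-values. These methods do not equalize the rates.

In fair classification, Li et al.\ (2023) and Hou and Zhang (2024) guarantee parity up to a positive tolerance with high probability. Chzhen et al.\ (2020) use ranks to obtain distribution-free guarantees for demographic parity, a criterion that does not involve the labels. Gibbs et al.\ (2025) obtain exact coverage of prediction sets on any finite family of groups. Theorem \ref{thm:overlap} shows that error rates among selected individuals behave differently.

\subsection{Optimality theory}

Consider the product model with continuous scores. In group $a$, let $T=F_a(S)$, where $F_a(s)=P_a(S\ge s)$. Then $T$ is uniform, and
\[
Q_a(t)=P_a(L=1\mid T\le t)
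\]
is the error rate among the top fraction $t$ of the group. Note that $Q_a(1)=\pi_a$. Put
\[
\beta^*=\min\{\alpha,\pi_1,\dots,\pi_K\},\qquad
t_a^*=\sup\{t\in(0,1]:Q_a(t)<\beta^*\},\qquad
\mathrm{EPI}^*=1-\sum_a\frac{m_a}{m}t_a^*,
\]
with $\sup\emptyset=0$. When the $Q_a$ are strictly increasing, no common error rate of threshold rules at level $\alpha$ can exceed $\beta^*$. If also every $\pi_a\ge\alpha$, then $t_a^*$ is the best threshold under the group-wise bound alone. This is the benchmark used by Rava et al.\ (2021).

\begin{assumption}\label{as:reg}
There are $c_0,C_0>0$ and, for each $a$, numbers $\tau_a\in[c_0,1-c_0]$ and $q_a$ such that, for all $t\in(0,1]$ with $t\ne\tau_a$,
\[
\frac{Q_a(t)-\alpha}{t-\tau_a}\ge c_0,\qquad
|Q_a(t)-\alpha-q_a(t-\tau_a)|\le C_0(t-\tau_a)^2 .
\]
\end{assumption}

This says that each error curve crosses $\alpha$ once, smoothly and with positive slope. It implies $q_a\ge c_0$, $\pi_a\ge\alpha+c_0^2$ and $t_a^*=\tau_a$.

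\begin{theorem}\label{thm:power}
Run ESI with the cap $\alpha$ or $\hat\gamma$ in the product model with continuous scores.
\begin{description}
\item[(a)] For any fixed $P_1,\dots,P_K$, we have $\limsup_{N\to\infty}(\mathrm{EPI}-\mathrm{EPI}^*)\le0$.
\item[(b)] Under Assumption \ref{as:reg}, there is $C=C(\alpha,c_0,C_0)$ such that, for every $a$,
\[
t_a^*-\EE(R_a)/m_a\le C\log(2KN)/N .
\]
\item[(c)] Let $\alpha\le1/5$. There are a family of models satisfying Assumption \ref{as:reg} with common constants, and numbers $c,C>0$ depending only on $\alpha$, with the following property. Suppose group $1$ has $n$ labeled points and $m_1\ge Cn^2$. Then every procedure with $\FSR_1\le\alpha$ on the family has $t_1^*-\EE(R_1)/m_1\ge c/n$ for some member.
\end{description}
\end{theorem}

When $m_a$ is of order $N$, exact parity and overall control thus cost $O(\log(2KN))$ additional indecisions per group. By (c), a bound that is uniform in the test sizes cannot be improved by more than the logarithm.

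\section{Overlapping Protected Groups}\label{sec:overlap}

Groups defined by sex, race and age overlap. Suppose that individuals fall into types $x\in[d]=\{1,\dots,d\}$, and let $\cG$ be a family of $K\ge2$ nonempty subsets of $[d]$. For $g\subseteq[d]$, let $\FSR_g$ be the FSR among individuals with type in $g$. We use the product model over types, and write $\theta_x=P_x(L=1)$ and $\theta_{\min}=\min_x\theta_x$. The family $\cG$ is an \emph{antichain} if no member contains another.

A \emph{pattern} is a vector $r$ of nonnegative integers, with $r_x$ at most the number of test individuals of type $x$. To \emph{play} $r$ is to select $r_x$ individuals of each type uniformly at random. This gives group $g$ the FSR
\[
f_g(r,\theta)=\frac{\sum_{x\in g}r_x\theta_x}{(\sum_{x\in g}r_x)\vee1}.
\]
The \emph{disparity} of $r$ is $D(r,\theta)=\max_{g\in\cG}f_g(r,\theta)-\min_{g\in\cG}f_g(r,\theta)$.

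Any fixed selective classifier can be written as a pattern. Split each intersection of groups into two types according to whether the classifier selects, discarding empty parts. Then take all individuals of the first kind and none of the second. This refinement does not affect the antichain property.

\begin{theorem}\label{thm:overlap}
\leavevmode
\begin{description}
\item[(a)] Let $g\subsetneq h$. If a procedure has $\FSR_g=\FSR_h$ under every product model, then it almost surely selects nobody from $h\setminus g$.
\item[(b)] Let $\cG$ be an antichain. There are constants $m_0,k,C$, depending only on $d$ and $\cG$, with the following property. Suppose every type has at least $m_0$ test points and $n$ labeled points. For each pattern $r$, there is a procedure for which $\FSR_g$ is the same for all $g\in\cG$ under every product model, and which plays $r$ with probability at least
\begin{equation}\label{eq:override}
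1-C\theta_{\min}^{-k}\{D(r,\theta)+n^{-1/2}\}.
\end{equation}
\item[(c)] The procedure in (b) can also be made to satisfy $\FSR_g\le\alpha$ for all $g\in\cG\cup\{[d]\}$ under every product model. With a larger $C$, depending also on $\alpha$, the bound \eqref{eq:override} then holds whenever
\[
\max_{g\in\cG\cup\{[d]\}}f_g(r,\theta)\le\alpha-C\theta_{\min}^{-k}\Big\{D(r,\theta)+\sqrt{\log(2n)/n}\Big\}.
\]
\end{description}
\end{theorem}

The categories of several attributes form an antichain when each attribute has at least two categories and all combinations occur. The constants in (b) do not depend on $r$ or $\theta$, so the classifier may be learned from independent data. Suppose its disparity tends to zero, $n\to\infty$, and $\theta_{\min}$ stays away from zero. Then an exactly fair procedure makes the same decisions with probability tending to one, and so has the same limiting power.

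By (a), no such result holds if the family contains both ``women'' and ``older women''. Taking $h=[d]$ in (a) also shows that \eqref{eq:goal} cannot be strengthened to $\FSR_1=\dots=\FSR_K=\FSR$ for $K\ge2$. Only the procedure that selects nobody satisfies that requirement.

The proof of (b) builds, for each group, an auxiliary procedure that gives this group a lower FSR and all other groups a common one. The gap is the same polynomial in $\theta$ for every group. These procedures are then mixed with $r$ so that all disparities cancel. The construction is a form of Bernoulli factory (Keane and O'Brien, 1994). The use of P\'olya's theorem for such constructions goes back to Mossel and Peres (2005).

\section{Discussion}\label{sec:disc}

The burden of false selections can be shared exactly, at every sample size and with no assumption on the classifier. Like other conformal guarantees, this one averages over the labeled data and the randomization. It does not say that the realized proportions agree in a given batch. Parity also has a substantive cost: if one group makes very few errors, the common level in \eqref{eq:identity} falls for everyone.

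Our results are theoretical, and they differ in practical reach. ESI with $\gamma=\alpha$ has no tuning constants and requires only sorting. The constants in \eqref{eq:cap} are conservative, so $\hat\gamma$ will equal $(\alpha-\delta)/K$ unless the samples are very large. Since \eqref{eq:identity} holds for any cap, a sharper bound can be substituted without affecting parity. Theorem \ref{thm:overlap}(b) is an existence result with unquantified constants, and its rare overrides do not follow the scores. An efficient version remains open, as does the removal of the logarithm from Theorem \ref{thm:power}(b).

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Baldi, L., Sinn, R., Telek, M. L. and Weigert, J. (2025). Toric extensions of P\'olya's theorem. arXiv:2511.07342.
\item Barber, R. F. and Ramdas, A. (2017). The p-filter: multilayer false discovery rate control for grouped hypotheses. \emph{J. R. Stat. Soc. B} 79.
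\item Bates, S., Cand\`es, E., Lei, L., Romano, Y. and Sesia, M. (2023). Testing for outliers with conformal p-values. \emph{Ann. Statist.} 51.
\item Bell, C. B. and Doksum, K. A. (1965). Some new distribution-free statistics. \emph{Ann. Math. Statist.} 36.
\item Chouldechova, A. (2017). Fair prediction with disparate impact. \emph{Big Data} 5.
\item Chzhen, E., Denis, C., Hebiri, M., Oneto, L. and Pontil, M. (2020). Fair regression with Wasserstein barycenters. arXiv:2006.07286.
\item Deng, M. and Fu, Y. (2026). Smoothed conformal testing with small calibration sets. arXiv:2611.27315.
\item Geiger, D., Meek, C. and Sturmfels, B. (2006). On the toric algebra of graphical models. \emph{Ann. Statist.} 34.
\item Gibbs, I., Cherian, J. J. and Cand\`es, E. J. (2025). Conformal prediction with conditional guarantees. \emph{J. R. Stat. Soc. B} 87.
\item Handelman, D. (1985). Positive polynomials and product type actions of compact groups. \emph{Mem. Amer. Math. Soc.} 320.
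\item Hou, X. and Zhang, L. (2024). Finite-sample and distribution-free fair classification. arXiv:2410.16477.
\item Jin, Y. and Cand\`es, E. J. (2023). Selection by prediction with conformal p-values. \emph{J. Mach. Learn. Res.} 24.
\item Katsevich, E. and Sabatti, C. (2019). Multilayer knockoff filter. \emph{Ann. Appl. Stat.} 13.
\item Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4.
\item Li, G. and Zhang, X. (2023). A general framework for multiple testing via e-value aggregation and data-dependent weighting. arXiv:2312.02905.
\item Li, P., Zou, J. and Zhang, L. (2023). FaiREE: fair classification with finite-sample and distribution-free guarantee. \emph{ICLR}.
\item Li, W., Zhao, G., Guo, X. and Sun, W. (2026). Conformalized large-scale selective inference with informative and trustworthy prediction sets. arXiv:2605.27012.
\item Marandon, A., Lei, L., Mary, D. and Roquain, E. (2024). Adaptive novelty detection with false discovery rate guarantee. \emph{Ann. Statist.} 52.
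\item Mary, D. and Roquain, E. (2022). Semi-supervised multiple testing. \emph{Electron. J. Stat.} 16.
\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18.
\item Mossel, E. and Peres, Y. (2005). New coins from old: computing with unknown bias. \emph{Combinatorica} 25.
\item P\'olya, G. (1928). \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 73.
\item Rava, B., Sun, W., James, G. M. and Tong, X. (2021). A burden shared is a burden halved: a fairness-adjusted approach to classification. arXiv:2110.05720 (revised version).
\item Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates. \emph{J. R. Stat. Soc. B} 66.
\item Sun, Y. and Xia, Y. (2025). A unified framework for large-scale inference of classification: error rate control and optimality. arXiv:2504.07321.
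\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{list}}

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof of part (a)}

Fix a group $a$ and a test individual $j$ in it. Call the unordered collection of the $n_a$ pairs $(S_i,L_i)$, $i\in\mathcal D_a\cup\{j\}$, the \emph{bag}. Let $e$ be its number of errors, and put
\[
\beta=\min\Big\{\gamma,\ e/n_a,\ \min_{b\ne a}\hat\pi_b\Big\}.
\]
Define $B$ and $b(\cdot)$ by \eqref{eq:boundary}, with $\beta$ in place of $\beta_a$ and the same uniform variables. Then $B\le e$. On $\{L_j=1\}$ we have $\beta=\beta_a$, and hence $b=b_a$. Exchanging $j$ with the point set aside turns $e/n_a$ into $\hat\pi_a$ and leaves $\gamma$ and the other $\hat\pi_b$ unchanged. Therefore
\begin{equation}\label{eq:EB}
\EE(B)/n_a=\EE(\beta)=\EE\min\{\gamma,\hat\pi_1,\dots,\hat\pi_K\}.
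\end{equation}

\emph{Leaving one out.} For each test individual $i\ne j$ of the group, let $v_i^+$ be the number of errors in the bag with score above $S_i$. Put $v_j^+=0$ and
\[
C^+(k)=\#\{i:v_i^+\le b(k)\},\qquad R^+=\max\{k\le m_a:C^+(k)\ge k\}\ge1 .
\]
The count $R^+$ does not depend on which member of the bag is $j$.

Suppose $L_j=1$. Write $v_i=v_a(S_i)$ and $C(k)=\#\{i:v_i\le b(k)\}$. Since $v_a$ is nonincreasing, $R_a=\max\{k:C(k)\ge k\}$. Maximality gives $C(R_a)=R_a$, so $i$ is selected exactly when $v_i\le b(R_a)$.

If $S_i<S_j$, then $v_i^+=v_i$. If $S_i\ge S_j$, then both $v_i^+$ and $v_i$ are at most $v_j$. Hence $C=C^+$ on $\{k:b(k)\ge v_j\}$, which is empty or an interval ending at $m_a$. It follows that $R_a$ lies in this set if and only if $R^+$ does, and that they are then equal. Thus
\[
\frac{L_j\,\II(j\text{ is selected})}{R_a\vee1}=\frac{L_j\,\II\{v_j\le b(R^+)\}}{R^+}.
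\]

\emph{Averaging over the bag.} Condition on the bag, the other test points, the pilot data, the other groups and the uniform variables. By Assumption \ref{as:ex}, $j$ is a uniformly random member of the bag. When $L_j=1$, $v_j$ is its rank among the $e$ errors. Since $b(R^+)\le B\le e$, the right side has conditional mean $b(R^+)/(n_aR^+)$.

\emph{Optional stopping.} Keep the same conditioning, except for $U_{a1},\dots,U_{an_a}$. Given $b(k),\dots,b(m_a)$, the variable $b(k-1)$ is binomial with parameters $b(k)$ and $(k-1)/k$. So $b(k)/k$ is a martingale as $k$ runs from $m_a$ down to $1$, and $R^+$ is a stopping time. Hence $b(R^+)/R^+$ has conditional mean $B/m_a$.

The contribution of $j$ to $\FSR_a$ is therefore $\EE(B)/(n_am_a)$. Summing over $j$ and using \eqref{eq:EB} proves \eqref{eq:identity}. \qed

\subsection{An envelope for the selections}

Let $\eta=\varepsilon/7$, so that $\eta\ge1/N$ and $18Ke^{-N\eta^2}=\delta$.

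\begin{lemma}\label{lem:env}
Run ESI with a cap $\gamma$ computed from the pilot data, and evaluate $\gamma_-,l_a,u_a$ at this cap. Under Assumption \ref{as:ex}, there is an event $\cE$ with $\PP(\cE)\ge1-\delta$ on which, for all $a$,
\[
\hat\pi_a\ge\gamma_-,\qquad l_a\le R_a/m_a\le u_a,\qquad V_a-\gamma R_a\le\varepsilon m_a .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the uniform distance between a distribution function and its empirical version from $n$ independent draws. The DKW inequality (Massart, 1990) states that $\PP(Z>z)\le2e^{-2nz^2}$. It gives $\EE e^{nZ^2}\le3$. The mean of a convex function of a sum of sampled vectors is no larger without replacement than with replacement (van der Vaart and Wellner, 1996, Proposition A.1.9). So $\PP(Z>z)\le3e^{-nz^2}$ for sampling without replacement.

Let $F^{\rm t},H^{\rm t}$ be the analogues of $\hat F_a,\hat H_a$ for the test set of group $a$, and let $H^{\rm c}$ be the analogue of $\hat H_a$ for $\mathcal D_a$. Each $H$ is the tail function of a variable that equals $S$ when $L=1$ and lies below all scores otherwise. Given the pooled data of the group, each of the three sets is a simple random sample.

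Let $\cE$ be the event that, in every group, these five curves are uniformly within $\eta$ of their pooled versions and $\max_k|b_a(k)-B_ak/m_a|\le n_a\eta$. The last condition is controlled by DKW given $B_a\le n_a$. Each of the $6K$ conditions fails with probability at most $3e^{-N\eta^2}$, so $\PP(\cE)\ge1-\delta$.

Work on $\cE$. Both $\hat\pi_a$ and $\hat\pi_a^+$ are within $1/n_a$ of $H^{\rm c}(-\infty)$, and hence within $3\eta$ of $\hat H_a(-\infty)$. This gives $\hat\pi_a\ge\gamma_-$ and $\gamma_-\le\beta_a\le\gamma$. Next put
\[
G(s)=\{v_a(s)-b_a(m_aF^{\rm t}(s))\}/n_a,
\]
so that $R_a/m_a=\max\{F^{\rm t}(s):G(s)\le0\}$. We have $|v_a/n_a-H^{\rm c}|\le\eta$ and $|b_a(k)/n_a-\beta_ak/m_a|\le2\eta$. Two empirical versions of the same curve differ by at most $2\eta$. Hence
\[
|G-(\hat H_a-\beta_a\hat F_a)|\le7\eta=\varepsilon,\qquad
|G-(H^{\rm t}-\beta_aF^{\rm t})|\le5\eta .
\]
Every $s$ in the set defining $l_a$ therefore has $G(s)\le0$, which gives $R_a/m_a\ge l_a$. If $R_a=0$, the other claims are trivial. Otherwise $G(s)\le0$ at $s=S_{a,(R_a)}$. There $\hat H_a-\gamma\hat F_a\le\varepsilon$ and $H^{\rm t}-\gamma F^{\rm t}\le\varepsilon$. These give $R_a/m_a\le u_a$ and $V_a-\gamma R_a\le\varepsilon m_a$.
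\end{proof}

\subsection{Proof of part (b)}

Write $\gamma=\hat\gamma$. Since $\gamma\le\alpha$, the group-wise claims follow from part (a). The calibration and test points remain exchangeable given the pilot data. So part (a) also gives $\EE(\FSP_a\mid\text{pilot})\le\gamma$.

If $\gamma=(\alpha-\delta)/K$, then $\FSP\le\sum_a\FSP_a$ gives $\EE(\FSP\mid\text{pilot})\le\alpha-\delta$.

Otherwise $\gamma+\Delta(\gamma)\le\alpha-\delta$ and $\bar l>0$. The weights $w_a=m_al_a/(m\bar u)$ depend only on the pilot data. Their sum is at most one because $l_a\le u_a$. We claim that
\begin{equation}\label{eq:path}
\FSP\le\gamma+\sum_aw_a(\FSP_a-\gamma)+\Delta(\gamma)+\II(\cE^c).
\end{equation}
Off $\cE$, the right side is at least one. On $\cE$, we have $R\ge m\bar l>0$ and $R_a/R\ge w_a$, and
\[
\FSP-\gamma-\sum_aw_a(\FSP_a-\gamma)=\sum_a\Big(\frac{R_a}{R}-w_a\Big)(\FSP_a-\gamma).
\]
A term with $R_a=0$ vanishes, because then $l_a=0$. By Lemma \ref{lem:env}, any other term is at most
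\[
\varepsilon m_a\Big(\frac1R-\frac{w_a}{R_a}\Big)\le\varepsilon\frac{m_a}{m}\Big(\frac1{\bar l}-\frac{l_a}{\bar u\,u_a}\Big).
\]
All summands in \eqref{eq:Delta} are nonnegative, so \eqref{eq:path} follows.

In both cases, $\EE(\FSP\mid\text{pilot})\le\alpha-\delta+\PP(\cE^c\mid\text{pilot})$. Taking expectations gives $\FSR\le\alpha$. \qed

\section{Proof of Theorem \ref{thm:power}}

Index thresholds by $t=F_a(s)$, so that the population versions of $\hat F_a$ and $\hat H_a$ are $t$ and $tQ_a(t)$. Let $\cE'$ be the part of $\cE$ on which $\hat F_a$, $\hat H_a$ and $F^{\rm t}$ are within $\eta$ of their population versions in every group. By DKW, $\PP(\cE')\ge1-2\delta$. On $\cE'$,
\begin{equation}\label{eq:pop}
\big|\hat H_a-\beta\hat F_a-t\{Q_a(t)-\beta\}\big|\le\varepsilon\qquad\text{for all }t\text{ and all }\beta\in[0,1].
\end{equation}

\subsection{Proof of part (a)}

Fix $\rho>0$. For each $a$ with $t_a^*>0$, choose a positive $t_a\ge t_a^*-\rho$ with $Q_a(t_a)<\beta^*$. If there is no such $a$, the claim is trivial. Choose $\zeta>0$ with $Q_a(t_a)\le\beta^*-2\zeta$ for all these $a$.

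Let $N$ be large and work on $\cE'$. For every $\gamma\in[\alpha-\zeta,\alpha]$ we have $\gamma_-\ge\beta^*-\zeta$. Then \eqref{eq:pop} at $t_a$ gives $l_a\ge t_a^*-2\rho$ for all $a$.

Let $\bar t=1-\mathrm{EPI}^*$. If $\bar t\le3\rho$, then $\mathrm{EPI}-\mathrm{EPI}^*\le3\rho$. Otherwise $\bar l\ge\rho$, so $\Delta(\gamma)\le\varepsilon/\rho$ throughout $[\alpha-\zeta,\alpha]$. For large $N$, the cap $\hat\gamma$ then lies in this interval, and Lemma \ref{lem:env} gives $R/m\ge\bar t-2\rho$. Thus $\mathrm{EPI}-\mathrm{EPI}^*\le3\rho+2\delta$ in both cases. Since $\rho$ is arbitrary, the claim follows. \qed

\subsection{Proof of part (b)}

Implicit constants depend only on $\alpha,c_0,C_0$. We show that the loss is $O(\varepsilon^2)$, and we may assume that $\varepsilon$ is smaller than a fixed constant. Note that $\delta\le1/N\le\varepsilon^2$.

\emph{The common FSR.} Work on $\cE'$ and let $\gamma\in[\alpha-\varepsilon,\alpha]$. Since $\pi_a\ge\alpha+c_0^2$, we have $\gamma_-=\gamma$. Put $C_1=6/c_0^2$. By Assumption \ref{as:reg}, $t\{Q_a(t)-\gamma\}$ is at most $-2\varepsilon$ at $t=\tau_a-C_1\varepsilon$, and exceeds $2\varepsilon$ for all $t\ge\tau_a+C_1\varepsilon$. By \eqref{eq:pop}, $l_a$ and $u_a$ are both $\tau_a+O(\varepsilon)$. Hence $\Delta(\gamma)=O(\varepsilon^2)$ and $\hat\gamma=\alpha-O(\varepsilon^2)$. By Lemma \ref{lem:env}, the minimum in \eqref{eq:identity} equals the cap on $\cE'$. Thus, for either cap,
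\begin{equation}\label{eq:near}
\FSR_a=\alpha+O(\varepsilon^2),\qquad\text{and}\qquad R_a/m_a=\tau_a+O(\varepsilon)\ \text{ on }\cE'.
\end{equation}

\emph{From the FSR to the power.} Let $T_{(1)}<\dots<T_{(m_a)}$ be the test values in group $a$. Put
\[
R'=R_a\vee1,\qquad X=T_{(R')},\qquad Y=R'/(m_a+1).
\]
On $\cE'$, both $X$ and $Y$ are $\tau_a+O(\varepsilon)$.

Let $\mathcal F_k$ be generated by the labeled data, the uniform variables and $T_{(k)},\dots,T_{(m_a)}$. The events $\{R_a=k\}$ and $\{R'=k\}$ belong to $\mathcal F_k$ for $k\ge1$. Given $\mathcal F_k$, the $k-1$ individuals below $T_{(k)}$ form an independent sample from $P_a$ conditioned on $T<T_{(k)}$. So on $\{R_a=k\}$, the conditional mean of $\FSP_a$ is within $1/k$ of $Q_a(T_{(k)})$. Including the case $R_a=0$, we obtain
\[
|\FSR_a-\EE Q_a(X)|\le\EE(1/R')=O(\varepsilon^2).
\]
Also $\EE(X-\tau_a)^2=O(\varepsilon^2)$. Together with \eqref{eq:near} and Assumption \ref{as:reg}, this gives $\EE(X)=\tau_a+O(\varepsilon^2)$.

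Finally, $T_{(k)}/k$ is a reverse martingale for $(\mathcal F_k)$ with mean $1/(m_a+1)$. Optional stopping gives $\EE(X/Y)=1$. On $\cE'$ we have $X/Y=1+(X-Y)/\tau_a+O(\varepsilon^2)$, and elsewhere $X/Y\ge0$ and $|X-Y|\le1$. Hence $\EE(X-Y)\le O(\varepsilon^2)$, and
\[
\EE(R_a)/m_a\ge\EE(Y)-1/m_a\ge\tau_a-O(\varepsilon^2).
\]
This proves the claim. \qed

\subsection{Proof of part (c)}

Let the only feature be $T$, with $S=1-T$ and $\PP(L=1\mid T=t)=3\vartheta t^2$. Take $\vartheta\in[1/4,1/3]$ in group $1$ and $\vartheta=1/4$ in the other groups. Then $Q_1(t)=\vartheta t^2$ and $t^*=\sqrt{\alpha/\vartheta}\le\sqrt{4/5}$. Assumption \ref{as:reg} holds with constants depending only on $\alpha$.

Consider any procedure and let $Y=R_1/m_1$. Given the observed data and the selections, the mean of $\FSP_1$ is at least
\[
\frac{3\vartheta}{R_1\vee1}\sum_{i\le R_1}T_{(i)}^2\ \ge\ \vartheta Y^2-2\max_i|T_{(i)}-i/m_1| .
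\]
By DKW, the constraint $\FSR_1\le\alpha$ gives $\EE(Y^2)\le t^{*2}+O(m_1^{-1/2})$. Therefore
\begin{equation}\label{eq:lb}
\EE(Y-t^*)^2\le2t^*\{t^*-\EE(Y)\}+O(m_1^{-1/2}).
\end{equation}
Take $\vartheta_0=1/4$ and $\vartheta_1=1/4+c'/\sqrt n$, with $c'$ small. The unlabeled data have the same law under both. The $\chi^2$ divergence per labeled point of group $1$ is $O(c'^2/n)$, so the two experiments are within $1/2$ in total variation. Their values of $t^*$ differ by at least a constant times $n^{-1/2}$. Under at least one of them, $|Y-t^*|$ is at least half this difference with probability at least $1/4$. The left side of \eqref{eq:lb} is then at least a constant times $1/n$. Taking $m_1\ge Cn^2$ with $C$ large completes the proof. \qed

\section{Proofs of Proposition \ref{prop:pp} and Theorem \ref{thm:overlap}}

\subsection{The impossibility results}

Given a product model $P$ and numbers $\theta_x\in(0,1)$, construct $P'$ as follows. Keep the feature distributions. Make each proposed label of type $x$ wrong with probability $\theta_x$, independently of the features, with all wrong labels equally likely. Then $P\ll P'$. Under $P'$, the test errors are independent of the selections.

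\emph{Proposition \ref{prop:pp}.} Take the groups as types and choose distinct $\theta_a$. Under $P'$ we have $\EE(V_a)=\theta_a\EE(R_a)$. So $R_a=0$ almost surely for all but at most one group. By absolute continuity, the same holds under $P$. \qed

\emph{Theorem \ref{thm:overlap}(a).} Take $\theta_x=1/3$ on $g$ and $\theta_x=2/3$ elsewhere. Write $R_g$ for the number selected from $g$. Under $P'$,
\[
\FSR_h-\FSR_g=\tfrac13\{\PP(R_h>0)-\PP(R_g>0)\}+\tfrac13\,\EE\frac{R_{h\setminus g}}{R_h\vee1}.
\]
Both terms are nonnegative. Parity forces $R_{h\setminus g}=0$ almost surely under $P'$, and hence under $P$. \qed

\subsection{A positivity lemma}

Call a polynomial \emph{positive} if it is nonzero and has nonnegative coefficients. Let $\mathcal B$ be the set of functions $p/q$ on $(0,\infty)^d$ such that $q$ is positive and every monomial of the polynomial $p$ occurs in $q$. There is no cancellation in a product of positive polynomials, so $\mathcal B$ is an algebra. The next lemma is a known form of P\'olya's theorem (Handelman, 1985; see also Baldi et al., 2025). We include a short derivation.

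\begin{lemma}\label{lem:polya}
If $f\in\mathcal B$ and $\inf f>0$, then $f$ is a quotient of positive polynomials.
\end{lemma}

\begin{proof}
Write $f=p/q$. Let $\mathcal A$ be the set of exponents of $q$, and put $s(\theta)=\sum_{\nu\in\mathcal A}\theta^\nu$ and $p=\sum_{\nu\in\mathcal A}p_\nu\theta^\nu$. Then $\inf p/s>0$. So the linear form $\ell(y)=\sum_\nu p_\nu y_\nu$ is strictly positive on the closure $\mathcal V$ of $\{(\theta^\nu/s(\theta))_{\nu\in\mathcal A}:\theta>0\}$.

By Theorem 3.2 of Geiger et al.\ (2006), $\mathcal V$ is the common zero set, in the probability simplex, of the binomials $y^u-y^v$ with $\sum u_\nu=\sum v_\nu$ and $\sum u_\nu\nu=\sum v_\nu\nu$. By compactness, finitely many of them, say $b_1,\dots,b_I$, have no common zero on the part of the simplex where $\ell\le0$. For large $C$, the polynomial $\ell+C\sum_ib_i^2$ is then strictly positive on the simplex. Make it homogeneous by multiplying its terms by powers of $\sum y_\nu$.

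By P\'olya (1928), a form that is strictly positive on the simplex has nonnegative coefficients after multiplication by a large power of $\sum y_\nu$. The substitution $y_\nu=\theta^\nu$ annihilates every $b_i$. Hence $s^jp$ is positive for some $j$, and $f=s^jp/(s^jq)$.
\end{proof}

\subsection{Lowering the FSR of one group}

Let $M=2dK+1$ and $m_0=M^{d-1}$. For a nonempty sequence $\sigma=(\sigma_1,\dots,\sigma_j)$ of distinct types, let $r^\sigma$ be the pattern with $M^{j-i}$ individuals of type $\sigma_i$ and none of any other type.

\begin{lemma}\label{lem:aux}
Let $\cG$ be an antichain. There are positive polynomials $\kappa$ and $q_{g\sigma}$, with $\kappa(\mathbf1)\le1$ and $\sum_\sigma q_{g\sigma}(\mathbf1)\le1$, and polynomials $c_g$, such that
\begin{equation}\label{eq:aux}
\sum_\sigma q_{g\sigma}(\theta)f_h(r^\sigma,\theta)=c_g(\theta)-\kappa(\theta)\II(h=g)
\qquad\text{for all }g,h\in\cG,\ \theta\in[0,1]^d .
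\end{equation}
\end{lemma}

\begin{proof}
For $\theta>0$, let $W(\theta)$ be the matrix with entries $W_{h\sigma}=f_h(r^\sigma,\theta)/\sum_{x\in\sigma}\theta_x$. These entries belong to $\mathcal B$ and take values in $[0,1]$. Let $\mathcal W$ be the closure of the set of such matrices, which is compact. Write $\mathbf e_g$ for the unit vectors of $\mathbb R^{\cG}$.

\emph{Step 1: an approximate solution.} If $x$ is the first entry of $\sigma$ that lies in $h$, then type $x$ supplies a fraction at least $1-1/M$ of the selections from $h$. Hence
\begin{equation}\label{eq:first}
|f_h(r^\sigma,\theta)-\theta_x|\le\max_{y\in\sigma}\theta_y/M .
\end{equation}
Fix $\theta>0$ and $g\in\cG$. List the types outside $g$ as $x_1,\dots,x_I$, in nondecreasing order of $\theta_x$. Let $\sigma^i=(x_1,\dots,x_i)$ and $\mu_i=1/\theta_{x_i}-1/\theta_{x_{i+1}}\ge0$, with $1/\theta_{x_{I+1}}=0$.

For $h=g$, the sum $\sum_i\mu_if_h(r^{\sigma^i},\theta)$ is zero. For $h\ne g$, the antichain property says that $h$ contains some $x_j$; take the smallest such $j$. Then $\theta_{x_j}\sum_{i\ge j}\mu_i=1$. By \eqref{eq:first}, the sum differs from $1$ by at most $\sum_i\mu_i\theta_{x_i}/M\le d/M$. Moreover, $\mu_i\sum_{x\in\sigma^i}\theta_x\le d$. By compactness, every $W\in\mathcal W$ therefore admits a vector $z\ge0$ with
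\begin{equation}\label{eq:approx}
\|Wz-(\mathbf1-\mathbf e_g)\|_\infty\le d/M .
\end{equation}

\emph{Step 2: an exact solution at each point.} Let $\Pi:\mathbb R^{\cG}\to\mathbb R^{K-1}$ be a linear surjection with kernel $\mathbb R\mathbf1$, and put $A=\Pi W$. We claim that $\{Az:z\ge0\}=\mathbb R^{K-1}$. Otherwise, separation gives $\lambda$ with $\sum_g\lambda_g=0$, $\|\lambda\|_1=1$ and $\lambda^\top Wz\ge0$ for all $z\ge0$. Some $\lambda_g$ is at least $1/(2K)$. For this $g$, \eqref{eq:approx} gives $\lambda^\top Wz\le-\lambda_g+d/M<0$, a contradiction.

In particular, $\Lambda(W)=\det(AA^\top)>0$. Also, $Az=-\Pi\mathbf e_g$ has a strictly positive solution: take $z=\mathbf1+z'$, where $z'\ge0$ solves $Az'=-\Pi\mathbf e_g-A\mathbf1$.

\emph{Step 3: a polynomial solution.} The projection
\[
\Gamma_W(z)=z-A^\top(AA^\top)^{-1}(Az+\Pi\mathbf e_g)
\]
onto the solution set is continuous in $(W,z)$. So a strictly positive solution at one $W$ extends continuously to a neighborhood. A partition of unity gives a continuous, strictly positive solution $z(W)$ on $\mathcal W$. Approximate it uniformly by a polynomial map $\tilde z(W)$, closely enough that $\Gamma_W(\tilde z(W))>0$ on $\mathcal W$. Then $z_g(W)=\Lambda(W)\Gamma_W(\tilde z(W))$ is polynomial in $W$ and strictly positive on $\mathcal W$, and
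\[
Wz_g(W)+\Lambda(W)\mathbf e_g\in\mathbb R\mathbf1 .
\]

\emph{Step 4: positive coefficients.} The functions $\Lambda(W(\theta))$ and $z_{g\sigma}(W(\theta))$ belong to $\mathcal B$, and they are bounded away from zero because $\mathcal W$ is compact. By Lemma \ref{lem:polya}, $\Lambda(W(\theta))$ and all $z_{g\sigma}(W(\theta))/\sum_{x\in\sigma}\theta_x$ are quotients of positive polynomials. Multiply them all by the product of their denominators and by one small positive constant. The results are $\kappa$ and $q_{g\sigma}$. They satisfy \eqref{eq:aux} for $\theta>0$, and hence everywhere by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:overlap}(b)}

Let $k\ge1$ bound the degrees of $\kappa$ and all $q_{g\sigma}$. Divide the labeled data into $J+1=\lfloor n/k\rfloor$ blocks, each with $k$ points of every type. We may assume $J\ge2$; otherwise select nobody, and take $C$ large enough that \eqref{eq:override} is vacuous.

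Within a block, a monomial in $\theta$ of degree at most $k$ is estimated without bias by a product of distinct error indicators. The last block thus gives unbiased estimates $\hat q_{g\sigma}\ge0$ with $\sum_\sigma\hat q_{g\sigma}\le1$. The \emph{auxiliary procedure for $g$} plays $r^\sigma$ with probability $\hat q_{g\sigma}$, and otherwise selects nobody. Its FSR in group $h$ is given by \eqref{eq:aux}.

Each remaining block $i\le J$ gives a vector $Z_i=(Z_{i0},(Z_{ig})_{g\in\cG})\in[0,1]^{K+1}$ with $\EE Z_{i0}=\kappa(\theta)$ and $\EE Z_{ig}=f_g(r,\theta)$. Let $\bar Z$ be the average of these vectors, and $\bar Z_{-i}$ the average without $Z_i$. Define
\[
\Psi(z)=z_0+\sum_{g\in\cG}\Big(z_g-\min_{h\in\cG}z_h\Big).
\]
This function is subadditive, positively homogeneous and $3K$-Lipschitz in the maximum norm. It maps the unit cube into $[0,K]$. Put $\lambda=3K/J$ and $\omega=\sqrt{2K\lambda}$, and let
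\[
\phi_i=\frac1{\Psi(\bar Z_{-i})+\lambda+\omega},\qquad
y=\frac1J\sum_{i=1}^J\phi_iZ_i,\qquad
p_0=y_0,\qquad p_g=y_g-\min_{h\in\cG}y_h .
\]
The final procedure plays $r$ with probability $p_0$, runs the auxiliary procedure for $g$ with probability $p_g$, and otherwise selects nobody.

\emph{The probabilities sum to at most one.} Let $\psi=\Psi(\bar Z)$. Since $\|\bar Z_{-i}-\bar Z\|_\infty\le1/J$, every $\phi_i$ lies between $\phi_-=(\psi+\omega+2\lambda)^{-1}$ and $\phi_+=(\psi+\omega)^{-1}$. Write $y=\phi_-\bar Z+J^{-1}\sum_i(\phi_i-\phi_-)Z_i$. Then
\[
p_0+\sum_gp_g=\Psi(y)\le\phi_-\psi+K(\phi_+-\phi_-)\le\frac{\psi+2K\lambda/\omega}{\psi+\omega+2\lambda}\le1 .
\]

\emph{Parity.} The weight $\phi_i$ is independent of $Z_i$. With $\Phi=\EE\phi_1$, it follows that $\EE p_0=\Phi\kappa$ and $\EE y_h=\Phi f_h(r,\theta)$. The probabilities are independent of the last block and of the test data. Hence
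\[
\FSR_h=\Phi\kappa f_h(r,\theta)+\sum_gc_g\,\EE p_g-\kappa\,\EE p_h
=\sum_gc_g\,\EE p_g+\kappa\,\EE\min_{g\in\cG}y_g ,
\]
which does not depend on $h$.

\emph{The probability of playing $r$.} Assume $\theta_{\min}>0$, since \eqref{eq:override} is otherwise vacuous. Let $\zeta=\psi-\bar Z_0+\omega+2\lambda>0$. Since $p_0\ge\phi_-\bar Z_0$,
\[
1-p_0\le\frac{\zeta}{\bar Z_0+\zeta}\le\frac{\zeta+|\bar Z_0-\kappa|}{\kappa}.
\]
Each coordinate of $\bar Z$ has variance at most $1/J$. So the last numerator has mean at most $KD(r,\theta)+O(J^{-1/2})$. Finally, $\kappa(\theta)\ge\kappa(\mathbf1)\theta_{\min}^k$. This proves \eqref{eq:override}. \qed

\subsection{Proof of Theorem \ref{thm:overlap}(c)}

We may assume $n\ge2$. Apply part (b) to half of the labeled data. All FSRs of the resulting procedure are known functions of $\theta$. From the other half, use Hoeffding's inequality to form a box that contains $\theta$ with probability at least $1-\alpha/n$. Its half-width is $w=O(\sqrt{\log(2n)/n})$. Run the procedure only if its FSRs for all $g\in\cG\cup\{[d]\}$ are at most $\alpha$ at every point of the box in $[0,1]^d$. Otherwise select nobody.

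This check is independent of the procedure, so it multiplies all FSRs by the same factor and preserves parity. If one of the FSRs exceeds $\alpha$ at the true $\theta$, the check passes with probability at most $\alpha/n$. Hence all the final FSRs are at most $\alpha$.

Now suppose that the stated margin holds with $C$ large, and that the box contains $\theta$. The margin implies $2w\le\theta_{\min}/2$. So every $\theta'$ in the box has $\theta'_{\min}\ge\theta_{\min}/2$, $f_g(r,\theta')\le f_g(r,\theta)+2w$ and $D(r,\theta')\le D(r,\theta)+4w$. The FSR of group $g$ at $\theta'$ is at most $f_g(r,\theta')$ plus the probability of not playing $r$. By part (b) and the margin, this sum is at most $\alpha$. The check therefore fails with probability at most $\alpha/n$, which is absorbed into \eqref{eq:override}. \qed

\end{document}
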